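# Path-by-path nonuniqueness for strongly well-posed equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give equations $dX_t=b(t,X_t)\,dt+dB_t$ that have, from every starting point, a strong solution which is unique up to every stopping time, although path-by-path uniqueness fails. The drift can be independent of time in every dimension, and for $d\ge2$ one can take $b(x)=cx/|x|^2$ with $c$ large. For $d\ge2$ we also construct time-dependent drifts for which, almost surely, a continuum of solutions issues from every point. One of them belongs to $L^\infty_tC^{-\rho}_x$ for all $\rho>0$. After a cutoff they give counterexamples in every supercritical space $L^q_tL^p_x$.

## 1. Introduction

The subject of this paper is the equation
$$
X_t=x+\int_0^t b(s,X_s)\,ds+B_t,\qquad t\ge0, \tag{1.1}
$$
with a Borel drift $b:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ and a $d$-dimensional Brownian motion $B$. Solutions are continuous, and the integral must converge absolutely. A *weak* solution is adapted to a filtration, satisfying the usual conditions, for which $B$ is a Brownian motion. A *strong* solution is adapted to the completed filtration of $B$. *Pathwise uniqueness* means that two weak solutions with the same $x$, filtration and $B$ coincide. We use a more demanding property.

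**Definition 1.** Equation (1.1) is *well posed at $x$* if it has a strong solution $X(x)$ on $[0,\infty)$ and the following holds on every filtered space carrying $B$: if $\tau$ is a bounded stopping time and an adapted process satisfies (1.1) on $[0,\tau]$, then it a.s. equals $X(x)$ on $[0,\tau]$.

One can also freeze the trajectory of $B$ and treat (1.1) as an ordinary integral equation.

**Definition 2.** Let $\mathcal S_T(x,B)$ be the set of all functions satisfying (1.1) on $[0,T]$ for a given trajectory $B$. *Path-by-path uniqueness* holds at $x$ on $[0,T]$ if this set is a singleton for almost every $B$.

Davie [8] proved path-by-path uniqueness for bounded drifts. Anzeletti, Lê and Ling [2] proved it under the Krylov–Röckner condition [13]
$$
b\in L^q_tL^p_x,\qquad p,q\in(2,\infty),\qquad d/p+2/q<1. \tag{1.2}
$$
See [5] for fractional noise. Outside these classes there are counterexamples to uniqueness in law when $d/p+2/q>1$ [9], to pathwise uniqueness in $L^\infty_tC^{-\rho}_x$ [11], and to strong existence in $L^\infty_tL^d_x$ [15]. In all of these the adapted problem is itself ill posed.

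Shaposhnikov and Wresch [17] showed that strong existence and pathwise uniqueness do not imply path-by-path uniqueness. Their example has $d=3$, and Anzeletti [1] gave one with $d=1$. Both equations have two strong solutions on an initial interval, and a later change of the drift prevents one of them from being continued. They are therefore not well posed in the sense of Definition 1, a property obtained in [17] only in $\mathbb R^\infty$. Moreover, the drifts are not locally integrable and, as noted in [2], the constructions depend heavily on the variation of the drift in time.

We remove these restrictions. All equations below are finite-dimensional and well posed at every point.

- For $d\ge2$ and $b(x)=cx/|x|^2$ with $c\ge48d$, a continuum of solutions issues from the origin (Theorem 1). This drift is independent of time and lies in the critical space weak-$L^d$.
- For $d=1$ there is a time-independent drift for which path-by-path uniqueness fails at every starting point (Theorem 2).
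- For $d\ge2$ there are drifts for which a.s. a continuum of solutions issues from all points simultaneously. One is divergence free (Theorem 3). Another lies in $L^\infty_tC^{-\rho}_x$ for every $\rho>0$ (Theorem 4).
- For $d\ge2$ a single counterexample lies in all spaces $L^q_tL^p_x$ with $d/p+2/q>1$ (Theorem 5).

Thus, for $d\ge2$, the thresholds in Davie's theorem and in (1.2) cannot be moved even if one assumes that the equation is well posed everywhere. We do not settle the case of Lebesgue spaces on the line $d/p+2/q=1$, and the constant $48d$ is not meant to be optimal.

## 2. Bessel processes and the radial flow

We need the following facts about the Bessel process $R$ of dimension $\delta>1$; see [16, Ch. XI], [6] and [10].

1. $R$ is a nonnegative strong solution of $dR_t=\frac{\delta-1}{2R_t}\mathbf 1_{\{R_t\ne0\}}dt+dB_t$.
2. If $\delta\ge2$ and $R_0=0$, then a.s. $R_t>0$ for all $t>0$, and $\mathbb ER_t^k=C_kt^{k/2}<\infty$ for $k>-\delta$.
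3. If $\delta<2$, the hitting time of $0$ from $a$ has the law of $a^2/(2\Gamma)$, where $\Gamma$ is a gamma variable of shape $1-\delta/2$.

For $\delta=3/2$ and $R_0=0$, the third fact and scaling give
$$
\mathbb E\big(\inf\{t\ge\theta:R_t=0\}\big)^{1/5}=C\theta^{1/5}<\infty. \tag{2.1}
$$

Now let
$$
b(x)=c\,\frac{x}{|x|^2}\mathbf 1_{\{x\neq0\}},\qquad d\ge2,\quad c\ge48d. \tag{2.2}
$$
Drifts of this form are standard examples at critical scaling, see e.g. [3]. Lee, Mueller and Neuman [14] proved that, for $c/d$ large, the flow started away from the origin never reaches it. We repeat their comparison with a random walk in order to obtain a bound that is uniform over all starting points.

**Proposition 1.** *For the drift (2.2) the following holds a.s.*

1. *For every $x\ne0$ equation (1.1) has exactly one solution $\varphi_t(x)$, $t\ge0$. It never vanishes and is continuous in $(t,x)$.*
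2. *The function $m(t):=\inf_{x\ne0}|\varphi_t(x)|$ satisfies $m(T)>0$ and $\int_0^Tdt/m(t)<\infty$ for all $T>0$.*

*Proof.* Fix $j\ge0$ and put $\sigma_0=0$, $r_0=2^{-j}$ and
$$
\sigma_{k+1}=(\sigma_k+4r_k^2/c)\wedge\inf\{t\ge\sigma_k:|B_t-B_{\sigma_k}|=r_k/2\}.
$$
Let $r_{k+1}=2r_k$ if $\sigma_{k+1}=\sigma_k+4r_k^2/c$, and $r_{k+1}=r_k/2$ otherwise. Then $\log_2r_k$ is a random walk. By Doob's inequality it steps down with probability at most $16d/c\le1/3$. Hence $r_k\to\infty$, $\sigma_k\to\infty$, and the expected number of visits to any level is at most $3$.

Suppose that a solution satisfies $|X_{\sigma_k}|\ge r_k$. On $[\sigma_k,\sigma_{k+1}]$ write $X=Z+w$ with $w_t=B_t-B_{\sigma_k}$. Then
$$
\frac d{dt}|Z|^2=2c\,\frac{Z\cdot(Z+w)}{|Z+w|^2}.
$$
This is positive while $|Z|>|w|$, so $|Z|\ge r_k\ge2|w|$ on the whole interval. Consequently
$$
3Z\cdot(Z+w)-2|Z+w|^2=|Z|^2-Z\cdot w-2|w|^2\ge0,
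$$
and $\frac d{dt}|Z|^2\ge4c/3$. Thus $|X|\ge r_k/2$ on the interval. After an upward step $|Z|^2\ge\frac{19}3r_k^2\ge(\frac52r_k)^2$, so in both cases $|X_{\sigma_{k+1}}|\ge r_{k+1}$.

Put $\mu_j(t)=r_k/2$ on $[\sigma_k,\sigma_{k+1})$. All solutions with $|x|\ge2^{-j}$ satisfy $|X_t|\ge\mu_j(t)$, and $\inf_t\mu_j(t)>0$. Since $b$ is bounded and Lipschitz away from $0$, the first claim follows.

Counting visits to each level gives
$$
\mathbb E\int_0^T\frac{dt}{\mu_j(t)}\le T+\sum_{r\in\{1,1/2,1/4,\dots\}}3\cdot\frac{4r^2}{c}\cdot\frac2r=T+\frac{48}c .
$$
The functions $\inf_{|x|\ge2^{-j}}|\varphi_t(x)|$ dominate $\mu_j$ and decrease to $m$. Hence $\mathbb E\int_0^Tdt/m(t)<\infty$.

By Fubini's theorem there are deterministic $s_i\downarrow0$ with $m(s_i)>0$ a.s. Restarting the construction at $s_i$, for all $j$, shows that $\inf_{t\ge s_i}m(t)>0$. ∎

## 3. Equation with a radial drift

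**Theorem 1.** *For the drift (2.2):*

1. *equation (1.1) is well posed at every $x\in\mathbb R^d$;*
2. *a.s., for every $T>0$ and every unit vector $e$ there is $X\in\mathcal S_T(0,B)$ with $X_T\ne0$ and $X_T/|X_T|=e$.*

*Proof.* The flow carries each small sphere about the origin to a surface that still surrounds the origin, and this produces many solutions. On the other hand, the relative distance between two adapted solutions can only decrease, up to a martingale. We show that this is incompatible with their being distinct on infinitely many time scales.

**Step 1. A solution in every direction.** Fix a trajectory as in Proposition 1. The maps $u\mapsto\varphi_t(u/n)/|\varphi_t(u/n)|$, $0\le t\le T$, form a homotopy of maps of the unit sphere starting from the identity. A map that omits a point is null-homotopic, so all these maps are onto. Choose $x_n$ with $|x_n|=1/n$ and $\varphi_T(x_n)\in(0,\infty)e$.

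Since $|b(\varphi_t(x_n))|\le c/m(t)$, a subsequence of $\varphi(x_n)$ converges uniformly on $[0,T]$. Its limit satisfies $|X_t|\ge m(t)>0$ for $t>0$. By dominated convergence $X\in\mathcal S_T(0,B)$, which proves the second claim.

**Step 2. Pathwise uniqueness at the origin.** Let $X,Y$ be weak solutions from $0$ with the same $B$. The occupation time formula for the first coordinate shows that they spend zero time at $0$. By Itô's formula for $|X|^2$ and $|Y|^2$, the processes $|X|$ and $|Y|$ are then Bessel processes of dimension $d+2c$. In particular they do not return to $0$.

For positive times the equation along $X$ and $Y$ is therefore locally Lipschitz, both forwards and backwards. Hence $A:=\{X_1\neq Y_1\}$ a.s. coincides with $\{X_t\ne Y_t\}$ for all $t>0$, and $A\in\mathcal F_t$ for all $t>0$.

Put
$$
V=\frac X{|X|^2}+\frac Y{|Y|^2},\qquad M_\varepsilon=\int_\varepsilon^1\mathbf 1_AV_t\cdot dB_t,\qquad U=\log\frac{|X-Y|^2}{|X||Y|}\quad\text{on }A.
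$$
The identity $|b(x)-b(y)|=c|x-y|/(|x||y|)$ gives, on $A$,
$$
\frac d{dt}\log|X-Y|^2\le c\big(|X|^{-2}+|Y|^{-2}\big).
$$
By Itô's formula,
$$
d\log|X|=\Big(c+\frac{d-2}2\Big)\frac{dt}{|X|^{2}}+\frac{X\cdot dB}{|X|^2},
$$
and likewise for $Y$. Therefore $M_\varepsilon\le U_\varepsilon-U_1$ on $A$. Also
$$
e^{U_\varepsilon}\le2+|X_\varepsilon|/|Y_\varepsilon|+|Y_\varepsilon|/|X_\varepsilon|,
$$
and the expectation of the right side is bounded in $\varepsilon$.

It follows that the positive part of $N_\varepsilon:=M_\varepsilon/\sqrt{\log(1/\varepsilon)}$ tends to $0$ in probability as $\varepsilon\to0$. Since $\|V_t\|_{L^4}^2\le C/t$, the Burkholder and Minkowski inequalities show that $N_\varepsilon$ is bounded in $L^4$. As $\mathbb EN_\varepsilon=0$, we get $\mathbb E|N_\varepsilon|=2\mathbb EN_\varepsilon^+\to0$, and then $\mathbb EN_\varepsilon^2\to0$. With $v(t):=\|\mathbf 1_AV_t\|_{L^2}$ this reads
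$$
\int_\varepsilon^1v(t)^2dt=o\big(\log(1/\varepsilon)\big). \tag{3.1}
$$

We now bound the same integral from below. Since $|X+Y|=|X||Y||V|$, we have $\mathbb E\mathbf 1_A|X_t+Y_t|\le Ctv(t)$. For $0<s<u$,
$$
2(B_u-B_s)=(X_u+Y_u)-(X_s+Y_s)-c\int_s^uV_r\,dr,
$$
and the left side is independent of $A$. Hence
$$
\mathbb P(A)\sqrt{u-s}\le C\Big(uv(u)+sv(s)+\int_s^uv(r)\,dr\Big).
$$
Averaging over $s\in[t,2t]$ and $u\in[3t,4t]$ gives $\mathbb P(A)\sqrt t\le C\int_t^{4t}v$. By the Cauchy–Schwarz inequality, $\mathbb P(A)^2\le C\int_t^{4t}v^2$. Summing over $t=4^{-1},\dots,4^{-n}$ and comparing with (3.1) yields $\mathbb P(A)=0$.

**Step 3. Well-posedness.** For $x\ne0$ it follows from Proposition 1. For $x=0$, take nonzero $x_n\to0$. The bound $c/m$ on the drifts makes the laws of $(\varphi(x_n),B)$ tight.

For any limit $(X,B)$, the process $B$ is a Brownian motion in the joint filtration, and $|X|$ is a Bessel process of dimension $d+2c$ from $0$. Thus $X_t\ne0$ for $t>0$ and $\int_0^tds/|X_s|<\infty$. Using a Skorokhod representation, we pass to the limit in the equation on $[s,t]$ and then let $s\downarrow0$. This gives a weak solution, which is strong by Step 2 and the Yamada–Watanabe theorem [12, §5.3].

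Finally, an adapted solution $Y$ on $[0,\tau]$ can be continued after $\tau$ with the noise $B_{\tau+\cdot}-B_\tau$. Use the flow $\varphi$ if $Y_\tau\ne0$, and the strong solution from $0$ otherwise. Step 2 applies to the continuation. ∎

## 4. Equation with a periodic drift

The topological argument of Step 1 has no useful analogue on the line. There we let solutions branch at exceptional times. Such times were found by Burdzy and Kaspi [4] for the skew Brownian flow, where the drift is a local time. Adapted solutions will be unable to branch because the integral of $|b|$ would diverge, an obstruction familiar from the classification of Cherny and Engelbert [7].

**Theorem 2.** *There is a $1$-periodic function $b:\mathbb R\to\mathbb R$, smooth outside $\mathbb Z$, such that for every $x\in\mathbb R$:*

1. *equation (1.1) is well posed at $x$;*
2. *the time $\zeta=\inf\{t\ge0:X_t(x)\in\mathbb Z\}$ is a.s. finite, and $\mathbb P(\zeta<T)>0$ for all $T>0$;*
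3. *a.s., $\mathcal S_T(x,B)$ is infinite for all $T>\zeta$.*

Adding coordinates with zero drift gives such an example in every dimension.

*Proof.* To the right of each integer we place a Bessel drift, so that the solution visits that integer many times. To the left we place a sequence of barriers. Waiting behind them makes $\int|b|$ infinite for an adapted solution. After certain exceptional visits, however, the noise carries a solution over every barrier unusually soon.

**Step 1. The drift.** Let $r_0=1$. The numbers $r_n\le r_{n-1}/10$ will be chosen in Step 3. Put
$$
A_n=0.51\,r_n^{-1}\log(1/r_n),\qquad\theta_n=r_n^{1.01},\qquad J_n=(0.99r_n,\,2.01r_n).
$$
Take a smooth function $\beta$ on $(0,1/3]$ which equals $y^{-3}$ outside $\bigcup_{n\ge1}J_n$ and, for $n\ge1$, satisfies
$$
\beta=-A_n\ \text{ on }[r_n,2r_n],\qquad -A_n\le\beta(y)\le y^{-3}\ \text{ on }J_n .
$$
Let $b$ be $1$-periodic and smooth on $(0,1)$, with
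$$
b(0)=0,\qquad b(y)=\frac1{4y},\qquad b(-y)=-\beta(y)\qquad(0<y\le1/3).
$$
Just to the left of an integer, the distance $Y$ to that integer satisfies
$$
dY=\beta(Y)\,dt+dW,\qquad W=-B. \tag{4.1}
$$

Fix a bounded time interval and let $H$ be the $1/3$-Hölder constant of $W$ on it. For all $n$ beyond an index depending only on $H$:

**(V)** No solution of (4.1) crosses $[0.98r_n,0.99r_n]$ or $[2.01r_n,2.02r_n]$ downwards.

Indeed, $\beta\ge(3r_n)^{-3}$ on these intervals. A crossing of duration $u$ would give
$$
0.01r_n\le Hu^{1/3}-(3r_n)^{-3}u\le(3Hr_n)^{3/2},
$$
which is false for large $n$. In particular, no solution reaches an integer from below.

**Step 2. Adapted solutions.** We may assume $x\in[0,1)$. Follow the classical solution in $(0,1)$ until it hits $0$, then the Bessel process of dimension $3/2$ until it hits $1/3$, and repeat. The switching times do not accumulate, because $b$ is bounded on $[1/6,1/3]$. This defines a strong solution $X(x)$ with values in $[0,1)$.

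Let $\widetilde X$ be an adapted solution on $[0,\tau]$, and put $Y=-\widetilde X$. Define $f_n(y)=0$ for $y\le r_n$ and
$$
f_n(y)=\frac{e^{2A_n(y-r_n)}-1}{2A_n}-(y-r_n)\qquad\text{for }y\ge r_n.
$$
Then $f_n\ge0$, $f_n'$ is locally Lipschitz, and $\frac12f_n''-A_nf_n'=A_n$ on $(r_n,2r_n)$. Since $e^{2A_nr_n}=r_n^{-1.02}$, we have $f_n(2r_n)\to\infty$.

Let $\tau_K$ be the minimum of $\tau$ and the first time at which $\int_0^t|b(\widetilde X_s)|ds=K$. Apply Itô's formula to $f_n(Y)$, stopped at $\tau_K$ or when $Y$ hits $2r_n$. The finite variation term is at most $K$, so
$$
\mathbb P\Big(\sup_{t\le\tau_K}Y_t\ge2r_n\Big)\le K/f_n(2r_n).
$$
Letting $n\to\infty$ and then $K\to\infty$ shows that $\widetilde X\ge0$. By (V), also $\widetilde X<1$.

Both $\widetilde X$ and $X(x)$ spend zero time at $0$, by the occupation time formula. Since $b'$ is bounded above on $(0,a]$ for each $a<1$, Gronwall's lemma for $(\widetilde X-X(x))^2$ proves the first claim.

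The boundary $0$ is accessible, as it is for the Bessel process. The scale function is infinite at $1$, since $\int_y^{1/3}\beta\to\infty$ as $y\downarrow0$. Hence $\zeta<\infty$ a.s. [12, §5.5]. By Girsanov's theorem, a solution from $x\in(0,1)$ reaches any given $a\in(0,x)$ before time $T/2$ with positive probability. For small $a$, Bessel scaling shows that it then hits $0$ within time $T/2$ with positive probability. This proves the second claim.

**Step 3. Exceptional times.** Let $R$ be the Bessel process of dimension $3/2$ from $0$ driven by $B$. An *$n$-kick* is a time interval of length $r_n/A_n$ over which the increment of $W$ exceeds $2.04r_n$. Call a time $s$ *$n$-good* if $[s+\theta_n,s+2\theta_n]$ contains an $n$-kick.

Suppose $r_n$ is small. Since $2.04^2\cdot0.51/2<1.065$, a given interval of length $r_n/A_n$ is an $n$-kick with probability at least $r_n^{1.065}$. An interval of length $\theta_n$ contains at least $r_n^{-0.99}$ non-overlapping such intervals. Hence a finite stopping time is $n$-good with conditional probability at least $r_n^{0.08}$, given the past.

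For a finite stopping time $\sigma$ with $R_\sigma=0$ put
$$
\sigma_0=\sigma,\qquad\sigma_{k+1}=\inf\{t\ge\sigma_k+2\theta_n:R_t=0\},\qquad N=\lceil r_n^{-0.1}\rceil.
$$
The probability that none of $\sigma_1,\dots,\sigma_N$ is $n$-good is at most $\exp(-r_n^{-0.02})$. By (2.1) and subadditivity,
$$
\mathbb E(\sigma_N-\sigma)^{1/5}\le CN\theta_n^{1/5}\le Cr_n^{0.1}.
$$
Let $E_n(\sigma)$ be the event that one of $\sigma_1,\dots,\sigma_N$ is $n$-good and $\sigma_N\le\sigma+\theta_{n-1}/10$. For fixed $r_{n-1}$, its probability tends to $1$ as $r_n\to0$, uniformly in $\sigma$.

We choose $r_n$ and finite families $\mathcal T_n$ of stopping times inductively, starting from $\mathcal T_0=\{0\}$. Take $r_n\le r_{n-1}/10$ so small that
$$
A_n\theta_n\le2^{-n},\qquad\sum_{\sigma\in\mathcal T_{n-1}}\mathbb P\big(E_n(\sigma)^c\big)\le2^{-n}.
$$
Let $\mathcal T_n$ consist of the times $\sigma_0,\dots,\sigma_N$ for all $\sigma\in\mathcal T_{n-1}$. Note that $0\in\mathcal T_n$ for every $n$.

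By the Borel–Cantelli lemma, a.s. for every large $m$ there are $0=s_m<s_{m+1}<\cdots$ such that, for $n>m$, the time $s_n$ is an $n$-good zero of $R$ and $s_n-s_{n-1}\le\theta_{n-1}/10$. Their limit $s$ satisfies $s-s_n\le\theta_n/9$. Hence
$$
0<s\le\theta_m,\qquad R_s=0,\qquad[s+\theta_n/2,\,s+2\theta_n]\text{ contains an $n$-kick for all }n>m. \tag{4.2}
$$

**Step 4. Branching.** By the strong Markov property at $\zeta$, it suffices to prove the third claim for $x=0$. Fix a trajectory and let $H$ refer to $[0,1]$. Choose a rational $t_*\in(0,1)$ such that $R<1/3$ on $[0,t_*]$ and $64t_*+Ht_*^{1/3}<1/12$. Take $m$ so large that (4.2) holds, $3\theta_m<t_*$, and for all $n>m$ we have (V) and $r_n^{-3}\theta_n/4>H+1$.

For $k>m$ let $Y^k$ solve (4.1) with $Y^k_s=2.02r_k$. By (V) it stays away from $0$. Since $\beta(y)\le y^{-3}$,
$$
Y^k_t\le a+a^{-3}(t-s)+H(t-s)^{1/3}\qquad\text{for }a\ge Y_s^k, \tag{4.3}
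$$
as long as $Y^k\le1/3$. Taking $a=1/4$ shows that $Y^k<1/3$ on $[s,t_*]$.

We claim that, for $m<n\le k$, the function $Y^k$ reaches $2.02r_n$ by time $s+2\theta_n$. By (V) it then stays above $J_n$. The claim is clear for $n=k$. Suppose it holds for $n+1$.

After time $s+2\theta_{n+1}$ the drift is at least $r_n^{-3}$ whenever $Y^k\le0.99r_n$. Thus $Y^k$ has reached $0.99r_n$ by time $s+2\theta_{n+1}+\theta_n/4\le s+\theta_n/2$, and it stays above $0.98r_n$ afterwards. If it remained below $2.02r_n$ throughout the kick in (4.2), its increment over the kick would exceed $2.04r_n-A_n(r_n/A_n)=1.04r_n$. This is impossible, and the claim follows.

The functions $Y^k$ decrease to a function $Y$ with $Y\ge2.01r_n$ on $[s+2\theta_n,t_*]$ for all $n>m$. So $Y$ solves (4.1) on $(s,t_*]$, and $Y_t\to0$ as $t\downarrow s$ by (4.3). The negative part of the drift satisfies
$$
\int_s^{t_*}\beta^-(Y_t)\,dt\le\max_{n\le m}A_n+\sum_{n>m}2A_n\theta_n<\infty.
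$$
The equation then shows that $\beta^+(Y)$ is integrable too. Consequently the function equal to $R$ on $[0,s]$ and to $-Y$ on $[s,t_*]$ solves (1.1).

To continue it beyond $t_*$, follow the classical solution in $(-1,0)$, which cannot reach $0$. Let $Z\ge-1$ be the strong solution started from $-1$ at time $t_*$; a.s. it exists for all rational starting times. Solutions cannot cross inside $(-1,0)$. So if our solution reaches $-1$, it meets $Z$ there, and we follow $Z$ from then on.

The resulting solution first leaves $X(0)$ at the time $s\in(0,\theta_m]$. Since $m$ can be arbitrarily large, every $\mathcal S_T(0,B)$ is infinite. ∎

## 5. Nonuniqueness from all starting points

In this section $d\ge2$. Call a drift *admissible* if it vanishes for $t\ge1$, is smooth in $x$ with spatial derivatives bounded on $[\delta,\infty)\times\mathbb R^d$ for every $\delta>0$, and satisfies
$$
|b(t,x)|\le g(t):=Ct^{-1/2}\log^6(e/t),\qquad0<t<1. \tag{5.1}
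$$
Such a drift lies in $L^q_tL^\infty_x$ for all $q<2$. From any positive time a solution has a unique continuation. Hence strong existence and pathwise uniqueness at $x$ imply well-posedness at $x$.

Our drifts are built from alternating shears on shrinking scales. Hess-Childs and Rowan [11] used random shears of this kind to separate adapted solutions. Here the shears must stretch curves while leaving adapted solutions together.

Put $t_n=4^{-n}$, and let $j_n\in\{1,2\}$ have the parity of $n$. Superscripts denote coordinates. Let $\psi_N(t,y)$ be the solution from $y$ when the drift is replaced by $0$ for $t<t_N$.

**Proposition 2.** *Fix an admissible drift, a continuous trajectory $B$, a time $t>0$ and a coordinate $j$. Let $\gamma_N$ be segments shrinking to $x$. If the lengths of the intervals $\psi_N^j(t,\gamma_N)$ are bounded away from $0$ for large $N$, then $\mathcal S_T(x,B)$ has the cardinality of the continuum for all $T\ge t$.*

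*Proof.* These intervals lie in a bounded set, so along a subsequence they contain a common nondegenerate interval. For $z$ in it, choose $y_N\in\gamma_N$ with $\psi_N^j(t,y_N)=z$. Since $g$ is integrable, the Arzelà–Ascoli theorem and dominated convergence give $X\in\mathcal S_T(x,B)$ with $X^j_t=z$. ∎

**Theorem 3.** *There is an admissible divergence-free drift such that:*

1. *equation (1.1) is well posed at every $x\in\mathbb R^d$;*
2. *a.s., $\mathcal S_T(x,B)$ has the cardinality of the continuum for all $x\in\mathbb R^d$ and all $T>0$.*

*Proof.* For $n\ge3$ let
$$
\ell_n=2^{-n},\qquad w_n=\ell_n/n^2,\qquad I_n=[t_n,\,t_n(1+n^{-6})].
$$
Take a smooth $\ell_n$-periodic function $f_n:\mathbb R\to[0,1]$ that equals $1$ within distance $w_n$ of $\ell_n\mathbb Z$ and vanishes at distance at least $2w_n$. Set
$$
b(t,x)=\frac{3\ell_n}{|I_n|}f_n(x^{j_{n+1}})\,e_{j_n}\qquad\text{for }t\in I_n,
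$$
and $b=0$ at other times. This drift is admissible and divergence free. By Doob's inequality and the Borel–Cantelli lemma, a.s. there is $n_0\ge3$ such that
$$
\sup_{t\in I_n}|B_t-B_{t_n}|\le w_n\qquad\text{for }n\ge n_0. \tag{5.2}
$$

**Step 1. Adapted solutions.** Let $X$ be a weak solution. The drift vanishes on $[t_n/2,t_n)$. Given $\mathcal F_{t_n/2}$, the variable $X^{j_{n+1}}_{t_n}$ is therefore Gaussian with variance $\ell_n^2/2$. It lies within $3w_n$ of $\ell_n\mathbb Z$ with probability at most $C/n^2$.

This coordinate has no drift on $I_n$. By (5.2), a.s. $b(t,X_t)=0$ on $I_n$ for all large $n$. So $X=x+B$ on a random initial interval, and pathwise uniqueness follows.

The same argument applies to $x+B$ in place of $X$. Hence the sequence $\psi_N(\cdot,x)$ is a.s. eventually constant, and its limit is a strong solution.

**Step 2. Other solutions.** Fix a trajectory satisfying (5.2), a point $x$ and $N\ge n_0$. For $v\in[\ell_{N+1},3\ell_{N+1}]$ let $u_n(v)$ be the $j_n$-th coordinate of $\psi_N(t,x+ve_{j_{N+1}})-x-B_t$ at $t=t_{n-1}$. With $u_{N+1}=v$ and $u_{N+2}=0$ we have, for $n\le N$,
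$$
u_n=u_{n+2}+F_n(u_{n+1}),\qquad F_n(u)=\frac{3\ell_n}{|I_n|}\int_{I_n}f_n\big(x^{j_{n+1}}+B_t^{j_{n+1}}+u\big)\,dt.
$$
The function $F_n$ is continuous and $\ell_n$-periodic, with values in $[0,3\ell_n]$. Induction gives $0\le u_n\le4\ell_n$. For $n\ge n_0$, (5.2) shows that $F_n$ attains both $0$ and $3\ell_n$.

Suppose the range of $u_{n+1}$ contains $[\ell_{n+1},3\ell_{n+1}]$, which is a full period of $F_n$. Then $u_n$ takes a value at most $4\ell_{n+2}=\ell_n$ and a value at least $3\ell_n$. By continuity and downward induction, the range of $u_n$ contains $[\ell_n,3\ell_n]$ whenever $n_0\le n\le N$. Proposition 2 now applies at each time $t_{n-1}$ with $n\ge n_0$. ∎

For $\rho>0$ we use the norm $\|f\|_{C^{-\rho}}=\sup_{0<s\le1}s^{\rho/2}\|P_sf\|_\infty$, where $P_s$ is the heat semigroup. To keep this norm bounded we use rapidly oscillating shears. Adapted solutions cannot avoid them. We therefore first make two adapted solutions nearly congruent modulo the period of the shear, so that it moves them by nearly the same amount. The next proposition, an instance of synchronization by noise, does this.

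**Proposition 3.** *For every sufficiently small $\eta>0$ there is a smooth $2\pi$-periodic function $h_\eta$ of mean zero, with $|h_\eta|\le\eta$, that has the following property. The difference $D$ of two solutions of $d\xi=h_\eta(\xi)dt+dW$ with deterministic initial values and the same real Brownian motion $W$ satisfies*
$$
\mathbb E|D_t|^{1/2}\le(1+C\eta)|D_0|^{1/2},\qquad
\mathbb E\operatorname{dist}(D_t,2\pi\mathbb Z)^{1/2}\le Ce^{-\eta^2t/20}|D_0|^{1/2},
$$
*where $C$ is an absolute constant.*

*Proof.* Put $\kappa=(1-\eta^2)^{-1/2}$, $\sigma(y)=\kappa(1+\eta\cos y)$ and $G(y)=\int_0^ydz/\sigma(z)$. Then $G(y+2\pi)=G(y)+2\pi$, and $G$ and $G^{-1}$ are $(1+C\eta)$-Lipschitz. Define $h_\eta(G(y))=-\sigma'(y)/2$. This function is bounded by $\eta$ and has mean zero, and $Y=G^{-1}(\xi)$ solves $dY=\sigma(Y)dW$.

It suffices to estimate the difference $\Delta$ of two such processes $Y$. If $M$ is their average, then
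$$
d\Delta=-2\kappa\eta\sin M\sin(\Delta/2)\,dW,\qquad dM=(1+O(\eta))\,dW.
$$
The martingale $\Delta$ has constant sign, so Jensen's inequality gives the first bound.

If $\Delta_0\in2\pi\mathbb Z$, then $\Delta$ is constant. Otherwise $\Delta$ never enters $2\pi\mathbb Z$, by periodicity and uniqueness for the equation for $\xi$. Off this set, the second derivative of $|\sin(z/2)|^{1/2}$ is at most $-\frac1{16}|\sin(z/2)|^{-3/2}$. Hence $K=|\sin(\Delta/2)|^{1/2}$ has drift at most $-\frac{\eta^2}8K\sin^2M$ and diffusion coefficient $O(\eta K)$.

The process $Q=1+\frac{\eta^2}{32}\cos2M$ has drift $-\frac{\eta^2}{16}\cos2M+O(\eta^3)$ and diffusion coefficient $O(\eta^2)$. Since $2\sin^2M+\cos2M=1$, the drift of $KQ$ is at most
$$
\big(-\eta^2/16+O(\eta^3)\big)K\le-\eta^2KQ/20 .
$$
As $KQ$ is comparable to $\operatorname{dist}(\Delta,2\pi\mathbb Z)^{1/2}$, the second bound follows. ∎

**Theorem 4.** *There is an admissible drift for which both conclusions of Theorem 3 hold and*
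$$
\sup_t\|b(t,\cdot)\|_{C^{-\rho}}<\infty\qquad\text{for every }\rho>0.
$$

*Proof.* **Step 1. The drift.** Let $\lambda_n=(n!)^{-2}$, $a_n=n^52^n$ and $\eta_n=a_n\lambda_n$. For all $n$ beyond a fixed large index set
$$
b(t,x)=\begin{cases}
\lambda_n^{-1}h_{\eta_n}(x^{j_{n+1}}/\lambda_n)\,e_{j_{n+1}},&t\in[t_n,2t_n),\\
a_n\cos(x^{j_{n+1}}/\lambda_n)\,e_{j_n},&t\in[2t_n,3t_n),
\end{cases}
$$
and let $b=0$ at other times. We call these intervals the first and second phases of stage $n$.

In stage $n$ we have $|b|\le a_n$, so $b$ is admissible. Moreover, $b(t,\cdot)$ is a partial derivative of a field bounded by $Ca_n\lambda_n$. Thus $\|P_sb(t,\cdot)\|_\infty\le Ca_n\min(1,\lambda_n/\sqrt s)$. For $\rho\le1$ this gives $\|b(t,\cdot)\|_{C^{-\rho}}\le Ca_n\lambda_n^\rho$, which is bounded in $n$. Larger $\rho$ give smaller norms.

**Step 2. The size of the shear.** If the $j_{n+1}$-th coordinate equals $y$ at time $2t_n$, the drift of the second phase adds $\operatorname{Re}(e^{\mathrm iy/\lambda_n}Z_n)$ to the $j_n$-th coordinate, where
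$$
Z_n=a_n\int_{2t_n}^{3t_n}\exp\Big(\mathrm i\big(B_t^{j_{n+1}}-B_{2t_n}^{j_{n+1}}\big)/\lambda_n\Big)dt.
$$
By scaling, $Z_n$ has the law of $n^5\lambda_n\Theta$, where
$$
\Theta=S^{-1/2}\int_0^Se^{\mathrm iW_s}ds,\qquad S=t_n/\lambda_n^2.
$$
Itô's formula gives
$$
\int_0^Se^{\mathrm iW}ds=2\mathrm i\int_0^Se^{\mathrm iW}dW+2(1-e^{\mathrm iW_S}).
$$
Hence $\mathbb E|\Theta|^2\le C$ and $\sqrt S\operatorname{Re}\Theta=-2L_S+O(1)$, where $L=\int\sin W\,dW$.

The same computation for $e^{2\mathrm iW}$ gives $\mathbb E|\langle L\rangle_S-S/2|\le C\sqrt S$. If $\widetilde W$ is the Dambis–Dubins–Schwarz Brownian motion of $L$, it follows that $\mathbb E|L_S-\widetilde W_{S/2}|^2\le C\sqrt S$. Thus $\operatorname{Re}\Theta$ differs from an $N(0,2)$ variable by a term with second moment at most $CS^{-1/2}$. Therefore
$$
\mathbb P\big(|\Theta|\notin[n^{-2},n]\big)\le Cn^{-2}+Cn^42^n\lambda_n.
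$$
These bounds are summable, so a.s. $n^3\lambda_n\le|Z_n|\le n^6\lambda_n$ for all large $n$. In particular $Z_n\to0$, and there is a random $n_0$ such that
$$
|Z_{n+1}|\ge2\pi\lambda_n,\qquad6|Z_{n+2}|\le|Z_n|\qquad\text{for }n\ge n_0. \tag{5.3}
$$

**Step 3. Adapted solutions.** Let $D$ be the difference of two weak solutions from $x$ with the same $B$. Only its first two coordinates can be nonzero. Put
$$
q_n=\mathbb E\big(|D^1_{t_n}|^{1/2}+|D^2_{t_n}|^{1/2}\big).
$$
In the first phase of stage $n$ we apply Proposition 3, rescaled and conditionally on $\mathcal F_{t_n}$. Here $\eta_n^2t_n/\lambda_n^2=n^{10}$. The second phase changes $D^{j_n}$ by at most
$$
\lambda_n^{-1}|Z_n|\operatorname{dist}\big(D_{2t_n}^{j_{n+1}},2\pi\lambda_n\mathbb Z\big),
$$
and $Z_n$ is independent of $\mathcal F_{2t_n}$. Consequently
$$
q_{n-1}\le\big(1+C\eta_n+Cn^{5/2}e^{-n^{10}/20}\big)q_n.
$$
The product of these factors converges, so $q_n\le Cq_N$ for $N\ge n$. Since $|D_{t_N}|\le2\int_0^{t_N}g\to0$, pathwise uniqueness holds.

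Applied to $\psi_N(\cdot,x)$ and $\psi_{N'}(\cdot,x)$ with $N'>N$, the same estimate shows that $\psi_N(t_n,x)$ converges in probability for every $n$. By admissibility, the paths $\psi_N(\cdot,x)$ then converge uniformly in probability to a strong solution.

**Step 4. Other solutions.** Fix a trajectory satisfying (5.3) and a point $x$. Let $\gamma_N$ be the segment from $x$ to $x+|Z_{N+1}|e_{j_{N+1}}$. Let $\alpha_n$ and $\alpha_n'$ be the lengths of the projections of the curve $\psi_N(t_n,\gamma_N)$ to the axes $j_{n+1}$ and $j_n$, respectively. We claim that
$$
|Z_{n+1}|\le\alpha_n\le3|Z_{n+1}|,\qquad\alpha_n'\le6|Z_{n+2}|\qquad(n_0\le n\le N).
$$
This holds for $n=N$. Assume it for some $n>n_0$, so that $\alpha_n\ge2\pi\lambda_n$.

The first phase acts on coordinate $j_{n+1}$ by an increasing homeomorphism commuting with translation by $2\pi\lambda_n$. The length of this projection therefore stays between $2\pi\lambda_n$ and $\alpha_n+2\pi\lambda_n\le2\alpha_n$. The second phase does not change it, so $\alpha_{n-1}'\le6|Z_{n+1}|$.

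Since this projection covers a full period, the displacement produced by the second phase ranges over exactly $[-|Z_n|,|Z_n|]$ along the curve. Thus
$$
\big|\alpha_{n-1}-2|Z_n|\big|\le\alpha_n'\le|Z_n|.
$$
This proves the claim. Proposition 2 applies at every time $t_n$ with $n\ge n_0$, and $n_0$ does not depend on $x$. ∎

A cutoff now supplies spatial integrability, at the price of keeping the nonuniqueness only at the origin.

**Theorem 5.** *For every $d\ge2$ there is a compactly supported admissible drift such that:*

1. *$b\in L^q_tL^p_x$ for all $p,q\in[1,\infty]$ with $d/p+2/q>1$;*
2. *equation (1.1) is well posed at every $x\in\mathbb R^d$;*
3. *a.s., $\mathcal S_T(0,B)$ has the cardinality of the continuum for all $T>0$.*

*The drift can be chosen either divergence free or in $L^\infty_tC_x^{-\rho}$ for all $\rho>0$.*

*Proof.* Let $\chi$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $0<t<1$ put $\varrho(t)=\sqrt t\log^7(e/t)$ and $\chi_t(x)=\chi(x/\varrho(t))$.

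The drift of Theorem 3 has the form $(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)$ with $|\Psi(t,x)|\le g(t)|x|$. We replace $\Psi$ by $\chi_t\Psi$, which keeps the divergence zero.

The drift of Theorem 4 is simply multiplied by $\chi_t$. By the product rule, its $C^{-\rho}$ norm in stage $n$ is then at most $Ca_n(\lambda_n^\rho+\lambda_n/\varrho(t))$ for $\rho\le1$, and this is bounded.

In both cases the new drift is admissible and
$$
\|b(t,\cdot)\|_{L^p}\le Cg(t)\varrho(t)^{d/p}\le Ct^{(d/p-1)/2}\log^{6+7d}(e/t).
$$
This proves the first claim.

By (5.1) and the law of the iterated logarithm, a.s. there is $T_0>0$ such that every solution from $0$, of either the old or the new equation, satisfies $|X_t|<\varrho(t)$ for $0<t\le T_0$. The two equations thus have the same solutions from $0$ on $[0,T_0]$, which gives the third claim.

An adapted solution of the new equation from $0$ solves the old one until the first time $t>0$ with $|X_t|\ge\varrho(t)$. This stopping time is a.s. positive, so the solution agrees initially with the old strong solution. Its continuation is unique. Conversely, stopping the old strong solution at that time and continuing it gives a new strong solution.

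Finally, a solution from $x\ne0$ stays outside the support of the drift for a positive time. It is therefore unique and adapted. ∎
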